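\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[Sums of two fifth or seventh powers]{Sums of two fifth or seventh powers without modular forms or computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahmen and Siksek solved the equations $x^5+y^5=z^7$, $x^5+y^5=z^{19}$ and $x^7+y^7=z^5$ in coprime integers. We give one short proof for all three, in which every calculation can be checked by hand. It uses congruences modulo the square of the exponent of $z$, a Chabauty argument at that prime, and classical cyclotomic class numbers. No modular form and no Mordell--Weil rank is needed.
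\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $l$ be primes, and consider the generalized Fermat equation
\begin{equation}\label{eqn:main}
x^p+y^p=z^l
\end{equation}
of signature $(p,p,l)$. An integer solution is \emph{primitive} if $\gcd(x,y,z)=1$ and \emph{non-trivial} if $xyz\neq 0$. For $p\geq 5$ no solution is expected to be both. This is known for $l=p$ by Fermat's Last Theorem, and for $l=2,3$ by work of Darmon and Merel \cite{DM} and Poonen \cite{Po}. The next cases were settled by Dahmen and Siksek \cite[Theorems 1 and 2]{DS}, whose two theorems we reprove.

\begin{thm}\label{thm:55l}
For $l\in\{7,19\}$, every primitive solution of $x^5+y^5=z^l$ is one of $\pm(1,-1,0)$, $\pm(1,0,1)$, $\pm(0,1,1)$.
\end{thm}

\begin{thm}\label{thm:775}
Every primitive solution of $x^7+y^7=z^5$ is one of $\pm(1,-1,0)$, $\pm(1,0,1)$, $\pm(0,1,1)$.
\end{thm}

The proofs in \cite{DS} use two Frey curves, and with them modularity, level lowering and Mazur's work on isogenies. They also use machine computations of newforms, Coleman integrals and $2$-Selmer groups, two of which ran for more than a day. Stoll \cite{St2} removed the need for generators of the Mordell--Weil group, and extended Theorem~\ref{thm:55l} to all primes $7\leq l\leq 19$. His proof still needs machine computations in $\Q(2^{1/l})$, and it takes the case $5\mid z$ from the modular argument of \cite{DS}. Much more general results have been announced: according to \cite{AMP}, these include a proof of Beal's conjecture by OpenAI and a preprint of Mih\u{a}ilescu \cite{Mi2}. We have not examined them and make no use of them.

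Our proof has two steps, which are the same for all three signatures. First, congruences show that $l^2$ divides $x$, $y$ or $x+y$, so that any solution is $l$-adically close to a trivial one. Second, we attach to the solution a point on a curve $Y^2=4\eta X^l+1$, close to a known point. We divide the difference of the two points by $l$ as often as possible in a subgroup of the local Jacobian. A class number shows that the quotient is still a global point, while an explicit formula for a descent map shows that it is not.

The second step follows an idea of McCallum \cite{Mc}. He combined Chabauty's method at $l$ with Faddeev's descent \cite{Fa} to prove the second case of Fermat's Last Theorem for regular primes. The formulation by repeated division is that of Poonen and Stoll \cite{PS}, \cite{St2}, and the cyclotomic descent on $Y^2=X^l+A$ is studied in \cite{St1}. Our curves are, up to twist, those called $C_{l,0}$ and $D_{l,0}$ in \cite{DS}. What we add is the restriction to the part of the Jacobian on which $\zeta_p\mapsto\zeta_p^{-1}$ acts as $-1$, together with the closed formula of Lemma~\ref{lem:formula}. On that part the prime $p$ and the units play no role in the descent.

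The first step is in the spirit of the congruences of Kummer and Mirimanoff. Mih\u{a}ilescu \cite{Mi1} reaches a similar division into cases under other hypotheses, and leaves the case $l^2\mid xy$ open. We do not treat the supplementary result of \cite{DS} for $l=11,13$, which assumes GRH.

\section{Preliminaries}

\subsection{Notation}

From now on $(p,l)$ is one of
\[
(5,7),\qquad (5,19),\qquad (7,5),
\]
and lists of three values refer to these pairs in this order. Let $\zeta$ be a primitive $p$-th root of unity. For $p\nmid a$ put
\[
\theta_a=\zeta^a+\zeta^{-a},\qquad \tau_a=(\zeta^a-\zeta^{-a})/\theta_a,\qquad \theta=\theta_1,\qquad \tau=\tau_1.
\]
Let $L=\Q(\zeta)$ and $K=\Q(\theta)$. The $\theta_a$ are units. If $p=5$, then $\theta^2+\theta-1=0$ and we put $\sqrt5=2\theta+1$. If $p=7$, then $\theta^3+\theta^2-2\theta-1=0$.

A bar denotes complex conjugation, and a superscript $\pm$ denotes the subgroup on which it acts as $\pm1$. Put
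\[
L_l=L\otimes\Q_l,\qquad \OO=\Z[\zeta]\otimes\Z_l,\qquad k=\OO/l\OO.
\]
Since $-1$ is a power of $l$ modulo $p$, \emph{complex conjugation fixes each prime of $L$ above $l$}. It acts non-trivially on the residue field. The ring $k^+$ is $\F_{49}$, $\F_{19}\times\F_{19}$, $\F_{125}$ respectively. For $l=19$, local arguments are carried out in each of the two factors. Let $N$ denote the norm from $k^+$ to $\F_l$, taken factor by factor. Thus $N$ is induced by $\Norm_{K/\Q}$ for $l=5,7$, and is the identity for $l=19$.

\subsection{A factorization lemma}

For $\gamma,\gamma'\in L^*$ write $\gamma\sim\gamma'$ if $\gamma/\gamma'\in L^{*l}$. The field $L$ has class number $1$, and each of its units is a unit of $K$ times a root of unity \cite[Theorem 11.1, Proposition 1.5]{Wa}. Moreover, the roots of unity in $L$ are $l$-th powers, and $l\nmid p-1$. Hence, if all valuations of $\gamma\in L^*$ away from $p$ are divisible by $l$, then
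\begin{equation}\label{eqn:punit}
\gamma\sim p^m\varepsilon\sim\bar\gamma,\qquad (p-1)m\equiv\ord_{1-\zeta}(\gamma)\pmod l,
\end{equation}
for some integer $m$ and some unit $\varepsilon$ of $K$.

Given a non-trivial primitive solution of \eqref{eqn:main}, we put
\[
\alpha_a=\zeta^ax+\zeta^{-a}y,\qquad \alpha=\alpha_1,\qquad H=\frac{x^p+y^p}{x+y}=\Norm_{L/\Q}(\alpha).
\]
Let $e=1$ if $p\mid z$, and $e=0$ otherwise.

\begin{lem}\label{lem:factor}
The number $\alpha$ is prime to $l$, and
\[
\alpha\sim p^m\varepsilon\sim\bar\alpha,\qquad H\sim p^e,\qquad x+y\sim p^{-e},
\]
where $\varepsilon$ is a unit of $K$ and $(p-1)m\equiv e\pmod l$.
\end{lem}

\begin{proof}
We have $\alpha_0\alpha_1\cdots\alpha_{p-1}=z^l$. As $x$ and $y$ are coprime, no prime other than $(1-\zeta)$ divides two of the factors. A prime above $l$ dividing $\alpha$ would also divide $\bar\alpha=\alpha_{-1}$, so there is none. From $\alpha=\zeta(x+y)-(\zeta-\zeta^{-1})y$ and $x+y\equiv z^l\pmod p$ we get $\ord_{1-\zeta}(\alpha)=e$. Now apply \eqref{eqn:punit}, take norms, and use $(x+y)H=z^l$.
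\end{proof}

\subsection{Fermat quotients}

For $u\in\OO^*$ choose $v\in\OO^*$ with $v^l\equiv u\pmod l$. Then $v^l$ is well defined modulo $l^2$, and we define $\lambda(u)\in k$ by
\[
u\equiv v^l\bigl(1+l\lambda(u)\bigr)\pmod{l^2}.
\]
The map $\lambda:\OO^*\to k$ is a Galois-equivariant homomorphism. It kills $l$-th powers and satisfies $\lambda(u+lu')=\lambda(u)+u'/u$. We shall often combine it with the congruence
\begin{equation}\label{eqn:binom}
(1-u)^l\equiv 1-u^l-l\sum_{i=1}^{l-1}\frac{u^i}{i}\pmod{l^2}.
\end{equation}
Table~\ref{table:lambda} lists the values we need, with the identities that give them. The last identity there gives $\lambda(\theta_2)=-(\theta_3+2\theta)/\theta_2=\theta_2+2$, and $\lambda(\theta)$ follows by conjugation.

\begin{table}[ht]
\caption{Values of $\lambda$}\label{table:lambda}
\small
\begin{tabular}{c|c|c|c|l}
$(p,l)$ & $\lambda(2)$ & $\lambda(p)$ & $\lambda(\theta)$ & Identities\\
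\hline
$(5,7)$ & $5$ & $1$ & $-2\sqrt5$ & $2^3=1+7$,\quad $2\cdot5^2=1+7^2$,\\
 & & & & $-\theta^8=1+7(3\theta-2)$\\
\hline
$(5,19)$ & $-3$ & $7$ & $-8\sqrt5$ & $-2^9=1-27\cdot19$,\quad $2^2\cdot5=1+19$,\\
 & & & & $\theta^{18}=1+19(84-136\theta)$\\
\hline
$(7,5)$ & $2$ & $0$ & $\theta+2$ & $-2^2=1-5$,\quad $-7^2=1-2\cdot5^2$,\\
 & & & & $\theta^5=\theta_2+5(\theta_3+2\theta)$
\end{tabular}
\end{table}

The units of $K$ modulo $l$-th powers form an $\F_l$-space of dimension $(p-3)/2$. By the table, the $\lambda(\theta_a)$ span a space of the same dimension. Therefore
\begin{equation}\label{eqn:unitinj}
\text{a unit $\varepsilon$ of $K$ with $\lambda(\varepsilon)=0$ is an $l$-th power.}
\end{equation}

\subsection{A class group lemma}

Let $\xi$ be a primitive $l$-th root of unity and $F=L(\xi)$. Let $\iota$ be the automorphism of $F$ that inverts $\zeta$ and fixes $\xi$. We quote two classical facts \cite[Theorem 11.1 and the table of relative class numbers]{Wa}. For $pl=35$ the class number of $F$ is $1$. For $pl=95$ its relative class number is $h^-=2^2\cdot13\cdot19\cdot109$.

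\begin{lem}\label{lem:class}
No everywhere unramified character of $\Gal(\overline F/F)$ of order $l$ is inverted by $\iota$.
\end{lem}

\begin{proof}
By class field theory only $l=19$ needs an argument, and we use the usual reflection argument. Write $c$ for complex conjugation on $F$. Let $\cA$ be the part of the $19$-primary class group on which both $\iota$ and $c$ act as $-1$. Its order divides $h^-$. Since $\iota$ is a square in $\Gal(F/\Q)$, the group $\cA/19\cA$ is a vector space over $\F_{19}(\sqrt{-1})=\F_{19^2}$. As $19^2\nmid h^-$, we get $\cA=0$.

It follows that a character as in the statement is fixed by $c$. It therefore cuts out a field $F(\gamma^{1/l})$, where both $\iota$ and $c$ invert $\gamma$ modulo $F^{*l}$. As this extension is unramified, $(\gamma)=\mathfrak a^l$, and the class of $\mathfrak a$ lies in $\cA=0$. So we may take $\gamma$ to be a unit. Modulo $l$-th powers, $\gamma^2$ then equals the root of unity $\gamma/c(\gamma)$, and so $\gamma$ equals a power of $\xi$. Thus $\iota$ both fixes and inverts the class of $\gamma$, and the character is trivial.
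\end{proof}

\begin{rem}
One can also check $\cA=0$ without the table. Apply the class number formula and the Kummer congruences to $L(\xi+\xi^{-1})$. It then suffices that $B_{n+1,\psi}$ be prime to $19$ for $n=0,2,\dots,16$ and the quartic characters $\psi$ modulo $5$. We have $B_{1,\psi}=-(3+\psi(2))/5$. For $n\geq2$, using $1/5\equiv4$ and $2/5\equiv8$, we find
\[
\frac{B_{n+1,\psi}}{n+1}\equiv2\cdot5^n\Bigl(\sum_{a=1}^3a^n+\psi(2)\sum_{a=1}^7a^n\Bigr)\pmod{19}.
\]
This is non-zero, because $\psi(2)\notin\F_{19}$ and the first sum takes the values $14,3,15,16,15,4,11,4$.
\end{rem}

\subsection{Integration and descent}\label{sec:standard}

We use three standard facts about a curve $C$ with a rational point and its Jacobian $J$.

\begin{enumerate}
\item[(a)] Over a finite extension $E$ of $\Q_l$, integration of a basis of regular differentials gives a continuous homomorphism $\log:J(E)\to E^{\dim J}$. Its kernel is the torsion subgroup, and it is compatible with extension of $E$. If $C$ has good reduction, then the kernel of reduction in $J(E)$ is a pro-$l$ group, and integrals inside a residue disc are found by integrating power series term by term. See \cite[Sections 4 and 5]{MP}.
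\item[(b)] Let $f$ be a function on $C$, defined over a field $E$ of characteristic $0$, whose divisor is divisible by $l$. Evaluating $f$ on $E$-rational divisors of degree $0$ that avoid its zeros and poles gives a homomorphism $J(E)\to E^*/E^{*l}$. This follows from Weil reciprocity; see \cite[Section 2]{Sch}.
\item[(c)] Over a number field, the field generated by the $l$-division points of a rational point of $J$ is unramified at the primes of good reduction not above $l$. See \cite[Section C.1]{HS}.
\end{enumerate}

\section{Proof of Theorems \ref{thm:55l} and \ref{thm:775}}

The solutions listed in the theorems are exactly the primitive ones with $xyz=0$. So suppose that $(x,y,z)$ is a non-trivial primitive solution of \eqref{eqn:main}. We shall obtain a contradiction from two propositions.

\begin{prop}\label{prop:cong}
After interchanging $x$ and $y$ if necessary, one of the following holds:
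\begin{enumerate}
\item[(I)] $l^2\mid x+y$;
\item[(II)] $l^2\mid y$ and $\alpha\sim x+y$.
\end{enumerate}
\end{prop}

Let $\eta\in K^*$ be a unit away from $p$. Consider the curve
\[
C_\eta:\ Y^2=4\eta X^l+1
\]
of genus $g=(l-1)/2$. Let $C_\eta^-$ consist of $\infty$ and the points $(X,Y)\in C_\eta(L)$ with $\bar X=X$ and $\bar Y=-Y$. At $\infty$ we put $1/Y=0$.

\begin{prop}\label{prop:chab}
Let $t\in k^-$ and $s=2(1+t^2+t^4+\dots+t^{l-3})$. Suppose that
\[
\Delta=N(s)+N\bigl(s-\lambda(\eta)\bigr)
\]
is invertible in $k^+$. Then at most one point of $C_\eta^-$ satisfies $1/Y\in\OO$ and $1/Y\equiv t^l\pmod l$.
\end{prop}

These are proved in Sections~\ref{sec:cong} and~\ref{sec:chab}. We first deduce the theorems.

\subsection{The hyperelliptic curves}

By Lemma~\ref{lem:factor} we can write $\alpha/(x+y)=\mu\gamma^l$, where $\gamma\in L^*$ and $\mu\in K^*$ is a unit away from $p$. In case (II) we take $\mu=1$. Put
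\[
\eta=\frac{\mu^2}{\theta^2},\qquad X=-\gamma\bar\gamma,\qquad Y=\frac{\alpha-\bar\alpha}{\alpha+\bar\alpha}=\tau\,\frac{x-y}{x+y}.
\]
Since $\alpha+\bar\alpha=\theta(x+y)$, we have $Y^2-1=-4\alpha\bar\alpha/(\alpha+\bar\alpha)^2=4\eta X^l$. So $P=(X,Y)$ lies in $C_\eta^-$.

\emph{Case} (I). The distinct points $P$ and $\infty$ both have $1/Y\equiv0$, so we take $t=0$ and $s=2$. Modulo $l^2$ we have $\alpha\equiv\theta\tau x$ and $H\equiv px^{p-1}$. Lemma~\ref{lem:factor} then gives $(p-1)\lambda(x)=(e-1)\lambda(p)$, and so
\[
\lambda(\eta)=2\lambda(p^e\tau x)=2\lambda(\tau)+\frac{2(pe-1)}{p-1}\lambda(p).
\]
If $p=5$, then $\tau^2=-\sqrt5/\theta^3$, and hence $\lambda(\eta)=\frac{5e}{2}\lambda(5)-3\lambda(\theta)$. If $p=7$, then $\tau^6\theta^{10}\theta_2^2=-7$, and hence $\lambda(\eta)=-4\lambda(\theta_2)=\theta_2+2$.

\emph{Case} (II). Here $\eta=\theta^{-2}$ and $\lambda(\eta)=-2\lambda(\theta)$. The point $(-1,\tau)$ lies in $C_\eta^-$, and it differs from $P$ because $y\neq0$. Both points have $1/Y\equiv1/\tau$. So we take $t=1/\tau_n$ with $nl\equiv1\pmod p$, that is, $n=3,-1,3$ respectively. Then
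\[
s=2\,\frac{1-\tau_n/\tau}{1-\tau_n^{-2}}=
\begin{cases}
4-\theta^2&\text{if }n=-1,\\
\theta(\theta_3^2-4)/\theta_3&\text{if }n=3.
\end{cases}
\]

Substituting from Table~\ref{table:lambda} gives Table~\ref{table:Delta}.

\begin{table}[ht]
\caption{Values of $\Delta$}\label{table:Delta}
\begin{tabular}{c|c|c|c|c}
Case & $(p,l)$ & $s$ & $s-\lambda(\eta)$ & $\Delta$\\
\hline
(I) & $(5,7)$ & $2$ & $2+e+\sqrt5$ & $3$ or $8$\\
(I) & $(5,19)$ & $2$ & $2-8e-5\sqrt5$ & $\pm4-5\sqrt5$\\
(I) & $(7,5)$ & $2$ & $-\theta_2$ & $8-1$\\
\hline
(II) & $(5,7)$ & $5-2\sqrt5$ & $5+\sqrt5$ & $5+20$\\
(II) & $(5,19)$ & $(5+\sqrt5)/2$ & $(5+7\sqrt5)/2$ & $5+4\sqrt5$\\
(II) & $(7,5)$ & $3+3\theta-4\theta^2$ & $\theta_2-1$ & $-7+1$
\end{tabular}
\end{table}

In every row $\Delta$ is prime to $l$; for $l=19$ the entries have norms $-109$ and $-55$ over $\Q$. Since we have found two points in each case, this contradicts Proposition~\ref{prop:chab}. The two propositions therefore imply Theorems~\ref{thm:55l} and~\ref{thm:775}.

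\subsection{Congruences modulo $l^2$}\label{sec:cong}

\begin{proof}[Proof of Proposition~\ref{prop:cong}]
If $l\mid x+y$, then (I) holds, because $x+y\sim p^{-e}$. So assume that $l\nmid x+y$ and, by symmetry, that $l\nmid x$. Put
\[
T=-\frac yx\not\equiv1\pmod l,\qquad \rho=\frac{H}{(x+y)^{p-1}}=\frac{1-T^p}{(1-T)^p}.
\]
As $\alpha_a=\zeta^ax(1-\zeta^{-2a}T)$, Lemma~\ref{lem:factor} gives
\begin{equation}\label{eqn:conditions}
\lambda(1-\zeta^aT)\in k^+\ \text{ for all }a,\qquad \lambda(\rho)=pe\lambda(p).
\end{equation}
In particular $\lambda(\rho)$ lies in $\{0,5\}$, $\{0,16\}$, $\{0\}$ respectively.

\emph{Step 1: $l$ divides $T$.} Suppose not. Put $\kappa=\lambda(T)$ and $d_n=T^n-T^{-n}\in\F_l$, and note that $d_{l-1-n}=-d_n$. From $T\equiv T^l(1+l\kappa)\pmod{l^2}$ and \eqref{eqn:binom} with $u=\zeta T$ we get
\[
(1-\zeta^lT)\,\lambda(1-\zeta^lT)=\sum_{i=1}^{l-1}\frac{\zeta^iT^i}{i}-\kappa\zeta^lT.
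\]
Multiply by $T^{-1}-\zeta^{-l}$. The left side then lies in $k^+$, by \eqref{eqn:conditions}. On the right, replace $i$ by $l-i$ in the terms coming from $\zeta^{-l}$. This gives
\[
\sum_{i=1}^{l-1}\frac{T^{i-1}\zeta^i+T^{1-i}\zeta^{-i}}{i}-\kappa\zeta^l+\kappa T\in k^+.
\]
Subtracting the conjugate, we obtain
\begin{equation}\label{eqn:mirimanoff}
\sum_{i=1}^{l-1}\frac{d_{i-1}}{i}(\zeta^i-\zeta^{-i})=\kappa(\zeta^l-\zeta^{-l}).
\end{equation}
We compare coefficients in the $\F_l$-basis $\zeta^a-\zeta^{-a}$, $1\leq a\leq(p-1)/2$, of $k^-$.

If $T\equiv-1$, then all $d_n$ vanish, so $\kappa=0$ and $T\equiv-1\pmod{l^2}$. Then $\lambda(\rho)=(1-p)\lambda(2)$ equals $1$, $12$, $3$ respectively, contrary to \eqref{eqn:conditions}. Hence $T\not\equiv\pm1$, that is, $d_1\neq0$.

For $(5,7)$ the coefficient of $\zeta-\zeta^{-1}$ gives $d_5/6-d_3/4=0$. For $(7,5)$ the coefficient of $\zeta^3-\zeta^{-3}$ gives $d_2/3-d_3/4=0$. Each of these reduces to $d_1=0$, a contradiction.

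For $(5,19)$ the two coefficients give
\[
\Phi(T):=9d_1-3d_2-5d_6-d_7=0,\qquad \kappa=11d_3+7d_5+5d_8.
\]
Interchanging $x$ and $y$ inverts $T$, so there are eight residues to try:
\[
\begin{array}{c|cccccccc}
T&2&3&4&7&-2&-3&-4&-7\\
\hline
\Phi(T)&9&0&8&13&18&12&6&1
\end{array}
\]
Thus $T\equiv3$. Then $(d_3,d_5,d_8)=(-4,1,9)$ and $\kappa=8$. From $-2\cdot3^2=1-19$ we get $\lambda(3)=1$, so $T\equiv41$ and $\rho\equiv109/40^5\pmod{19^2}$. Now $\lambda(109)=\lambda(-5+6\cdot19)=2$ and $\lambda(40)=-2$. So $\lambda(\rho)=12$, again contrary to \eqref{eqn:conditions}.

\emph{Step 2: the unit.} We now have $\lambda(1-\zeta T)=-\zeta T/l$, which lies in $k^+$ only if $l^2\mid T$. So $l^2\mid y$. Then $\rho\equiv1\pmod{l^2}$, whence $e\lambda(p)=0$ and $m\lambda(p)=0$. Also
\[
\frac{\alpha}{x+y}\sim p^{m+e}\varepsilon\qquad\text{and}\qquad\frac{\alpha}{x+y}\equiv\zeta\pmod{l^2}.
\]
Thus $\lambda(\varepsilon)=0$, and $\varepsilon\sim1$ by \eqref{eqn:unitinj}. If $e=0$, this proves (II).

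\emph{Step 3: the case $e=1$.} Here $\lambda(p)=0$, so $(p,l)=(7,5)$ and $m\equiv1\pmod 5$. Hence $\beta_a:=\alpha_a/(x+y)\sim49$ for all $a$ prime to $7$. We exclude this with an auxiliary prime, in the manner of Sophie Germain.

Reduce modulo the prime $(71,\zeta-20)$, where $\theta\equiv-19$. The non-zero fifth powers in $\F_{71}$ are $\pm\{1,20,23,26,30,32,34\}$. If $71\mid x+y$, then the fifth power $\alpha_2/\alpha_1$ reduces to $-19$, which is not in this list. Otherwise each $\beta_a$ reduces to $49$ times a fifth power, that is, to an element of
\[
\Sigma=\{0,\pm4,\pm6,\pm9,\pm14,\pm21,\pm22,\pm33\}.
\]
We have $\beta_1+\beta_{-1}=\theta$, and the only way to write $-19$ as a sum of two elements of $\Sigma$ is $14+(-33)$. So $\beta_a\equiv14$ for $a=1$ or $a=-1$. But then $\beta_{2a}=\theta\beta_a-1\equiv17\notin\Sigma$.
\end{proof}

\section{Rational points on $C_\eta$}\label{sec:chab}

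It remains to prove Proposition~\ref{prop:chab}. Let $J$ be the Jacobian of $C_\eta$. With $U=(Y+1)/2$ the curve becomes $U(U-1)=\eta X^l$, so it has good reduction away from $pl$. The function
\[
f=\frac{Y+1}{Y-1}=\frac{U}{U-1}
\]
has divisor $l(0,-1)-l(0,1)$, and $f(\infty)=1$. By Section~\ref{sec:standard}(b) it defines compatible homomorphisms $J(L)\to L^*/L^{*l}$ and $J(L_l)\to L_l^*/L_l^{*l}$. We denote both by $\delta$.

\subsection{Global points}

\begin{lem}\label{lem:delta}
The map $\delta$ is trivial on $J(L)^-$.
\end{lem}

\begin{proof}
Consider an affine point with $X\neq0$ over a finite extension of $L$, and a prime not above $p$. If $U$ is not integral there, then $f$ is a unit. Otherwise one of $U$, $U-1$ is a unit, and $\ord(f)=\pm l\ord(X)$. Taking norms, we see that \eqref{eqn:punit} applies to $\delta(Q)$ for every $Q\in J(L)$. Hence $\delta(\bar Q)=\delta(Q)$. If $\bar Q=-Q$, then $\delta(Q)^2=1$, and so $\delta(Q)=1$.
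\end{proof}

\begin{lem}\label{lem:divide}
The group $J(L_l)^-$ has no element of order $l$. If $R\in J(L_l)^-$ and $lR\in J(L)^-$, then $R\in J(L)^-$.
\end{lem}

\begin{proof}
Put $F_l=F\otimes\Q_l$. Over $F$ and $F_l$ the superscript $-$ will refer to $\iota$. The automorphism $(X,Y)\mapsto(\xi X,Y)$ gives an action of $\Z[\xi]$ on $J$ that commutes with $\iota$. Let $\pi=1-\xi$. As $\pi^{l-1}$ is $l$ times a unit, the kernel $J[\pi]$ has order $l$. It is generated by the $K$-rational point $[(0,1)-\infty]$. Since $\iota$ fixes each prime of $F$ above $l$, it acts trivially on the kernel of $\pi$ in $J(F_l)$. So $\pi$ is injective on $J(F_l)^-$, and the first assertion follows.

For the second, we claim that if $R\in J(F_l)^-$ and $Q=\pi R\in J(F)^-$, then $R\in J(F)^-$. Applying this $l-1$ times and taking $\Gal(F/L)$-invariants will finish the proof.

Choose $R'\in J(\overline F)$ with $\pi R'=Q$. The character
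\[
\chi:\Gal(\overline F/F)\to J[\pi],\qquad\sigma\mapsto\sigma R'-R',
\]
does not depend on this choice. It is inverted by $\iota$, because $\iota Q=-Q$. It is unramified away from $pl$ by Section~\ref{sec:standard}(c). It is locally trivial above $l$, because $Q=\pi R$ there.

At a prime above $p$, the automorphism $\iota$ lies in the inertia group. So for every local unit $u$, the quotient $u/\iota(u)$ is a principal unit, and hence an $l$-th power. Viewing $\chi$ as a character of the local multiplicative group, we get $2\chi(u)=\chi(u/\iota(u))=0$. Thus $\chi$ is unramified above $p$ as well.

By Lemma~\ref{lem:class}, $\chi$ is trivial, so $R'\in J(F)$. The point $R'+\iota R'$ lies in $J[\pi]$. After subtracting its half in $J[\pi]$ from $R'$, we have $R'\in J(F)^-$. The injectivity of $\pi$ now gives $R=R'$.
\end{proof}

\subsection{Local points}

Write $4\eta=v^lA$, where $v,A$ are units of $\OO^+$ and $A\equiv1\pmod l$. In the coordinate $Z=1+vX$ the curve is
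\[
Y^2=1+A(Z-1)^l,
\]
and the right side is congruent to $Z^l$ modulo $l$. Define an even polynomial $G$ of degree at most $2l$, and a power series $S\equiv1\pmod l$, by
\[
S(w)^2=w^{2l}+A(1-w^2)^l=1+lG(w).
\]
Both have coefficients in $\OO^+$. The formulae
\[
P(w)=(Z,Y)=\bigl(w^{-2},\,w^{-l}S(w)\bigr),\qquad P(0)=\infty,
\]
define an analytic map from the closed unit disc to the curve. For $w\in\OO^-$ the class $D(w)=[P(w)-\infty]$ lies in $J(L_l)^-$.

Every point of $C_\eta^-$ with $1/Y\in\OO$ is $P(w)$ for some $w\in\OO^-$, and then $w^l\equiv1/Y\pmod l$. Indeed, for an affine point $1/Z$ lies in $\OO^+$, and $Y^2/Z^l\equiv1\pmod l$. So $Y^2/Z^l$ has a square root $S_0\equiv1$ in $\OO^+$, and we take $w=S_0Z^g/Y$.

From now on $j$ runs through $1,3,\dots,l-2$. We define $\log=(\log_j)_j$ using the basis of regular differentials
\[
\omega_j=-Z^{(l-2-j)/2}\,\frac{dZ}{2Y}=\frac{w^{j-1}\,dw}{S(w)}.
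\]

\begin{lem}\label{lem:integral}
The classes $D(w)$ with $w\in\OO^-$ lie in a pro-$l$ subgroup of $J(L_l)^-$. We have $\log_jD(w)=I_j(w)$, where $I_j$ is an odd power series whose coefficients lie in $\OO^+$ and tend to $0$, and
\[
I_j(w)\equiv\frac{w^j-w^l}{j}\pmod l
\]
coefficient by coefficient.
\end{lem}

\begin{proof}
The roots of $1+A(Z-1)^l$ have absolute value less than $1$, and any two of them are at distance $|1-\xi|$. Let $Z_0$ be one of them. The substitution $Z=Z_0+(1-\xi)Z'$, $Y=(1-\xi)^{l/2}Y'$ gives a model with good reduction over a finite extension. On this model, all points $P(w)$ with $|w|\leq1$ lie in the residue disc of $\infty$. By Section~\ref{sec:standard}(a), the first assertion follows, and $\log_jD(w)$ is the termwise integral $I_j(w)$ of
\[
\frac{w^{j-1}}{S(w)}=\sum_{n\geq0}\binom{-1/2}{n}\,l^n\,w^{j-1}G(w)^n.
\]

Integrating the $n$-th term introduces odd denominators smaller than $(2n+1)l$, so the coefficients tend to $0$. For $n\geq2$ we have $(2n+1)l\leq l^n$, so these terms contribute $0$ modulo $l$. The term $n=0$ contributes $w^j/j$. For $n=1$ the only denominator divisible by $l$ is $l$ itself. By \eqref{eqn:binom}, the coefficient of $w^{l-j}$ in $G$ is $2/j$ modulo $l$. So this term contributes $-w^l/j$.
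\end{proof}

Let $B\subset J(L_l)^-$ be the $\Z_l$-module generated by the $D(w)$ with $w\in\OO^-$. Observe that $b\mapsto b-b^l$ is an additive bijection of $k^-$, since its kernel in each factor is $k^-\cap\F_l=0$.

\begin{lem}\label{lem:iso}
The map $\log:B\to(\OO^-)^g$ is an isomorphism.
\end{lem}

\begin{proof}
Its kernel consists of $l$-power torsion, so it is trivial by Lemma~\ref{lem:divide}. By Nakayama's lemma it remains to show that the vectors $\bigl((w^j-w^l)/j\bigr)_j$, for $w\in k^-$, span $(k^-)^g$ over $\F_l$. We may work in one factor of $k$ at a time. Let $V$ be the span.

Replace $w$ by $aw$ with $a\in\F_l$, and separate the powers $a,a^3,\dots,a^{l-2}$. This shows that $V$ contains a vector with first coordinate $w-w^l$. It also shows, for each $j\geq3$, that $V$ contains the vector with $w^j$ in position $j$ and $0$ elsewhere. By the observation above, it is enough to prove that the $w^j$ span $k^-$.

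Since $k^-$ is a line over $k^+$, this amounts to saying that the $j$-th powers in $k^+$ span $k^+$. They span a subfield. If $k^+\neq\F_l$, then there are at least $(l^2-1)/j>l$ of them and $[k^+:\F_l]$ is prime. So the subfield is $k^+$.
\end{proof}

\begin{lem}\label{lem:formula}
Let $R\in B$, and define $b\in k^-$ by $b-b^l\equiv\log_1R\pmod l$. Then $\delta(R)$ is represented by a unit of $\OO$, and in $k$ we have
\[
\lambda(\delta(R))=-2\sum_j\log_jR-\lambda(\eta)\,b^l.
\]
\end{lem}

\begin{proof}
Both sides are additive in $R$ and vanish on $lB$. So we may take $R=D(w)$, and then $b\equiv w$ by Lemma~\ref{lem:integral}. Since $\bar w=-w$, the elements $1\pm w$ are units. Hence so is $\delta(R)=(S(w)+w^l)/(S(w)-w^l)$.

Put $\lambda_\pm=\lambda(S(w)\pm w^l)$, so that
\[
S(w)\pm w^l\equiv(1\pm w)^l(1+l\lambda_\pm)\pmod{l^2}.
\]
Subtracting these two congruences and using \eqref{eqn:binom}, we get
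\[
(1+w^l)\lambda_+-(1-w^l)\lambda_-=-2\sum_j\frac{w^j}{j}.
\]
On the other hand, $\lambda_++\lambda_-=\lambda\bigl(A(1-w^2)^l\bigr)=\lambda(\eta)+2\lambda(2)$. Taking $u=1$ and $u=-1$ in \eqref{eqn:binom} and subtracting gives $\lambda(2)=-\sum_j1/j$. Therefore
\[
\lambda_+-\lambda_-=-2\sum_j\frac{w^j-w^l}{j}-\lambda(\eta)\,w^l,
\]
which is the required formula by Lemma~\ref{lem:integral}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chab}]
Suppose that there are two such points. They are $P(w)$ and $P(w')$, where $w\neq w'$ lie in $\OO^-$ and both reduce to $t$. Write $w-w'=l^n\nu$ with $n\geq1$ and $\nu\in\OO^-\setminus l\OO^-$. The class $Q=D(w)-D(w')$ lies in $J(L)^-\cap B$. By Lemma~\ref{lem:integral} and Taylor's formula,
\[
\log_jQ\equiv l^n\nu\,t^{j-1}\pmod{l^{n+1}}.
\]
By Lemma~\ref{lem:iso}, $Q=l^nR$ for some $R\in B$ with $\log_jR\equiv\nu t^{j-1}\pmod l$. Lemma~\ref{lem:divide} shows that $R\in J(L)^-$, and so $\delta(R)=1$ by Lemma~\ref{lem:delta}.

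Write $\nu\equiv b-b^l$ with $0\neq b\in k^-$. Lemma~\ref{lem:formula} gives $s(b-b^l)+\lambda(\eta)b^l=0$. In a factor of $k$ where $b\neq0$, this reads
\[
s=\bigl(s-\lambda(\eta)\bigr)\,b^{l-1}.
\]
Let $q$ be the order of the corresponding factor of $k^+$. Then $b^{l-1}$ lies in that factor, and $N(b^{l-1})=b^{q-1}=\bar b/b=-1$. Taking norms gives $\Delta=0$ in this factor, contrary to the hypothesis.
\end{proof}

This completes the proof of Theorems~\ref{thm:55l} and~\ref{thm:775}.

\end{document}
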